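\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Rk}[Lemma]{Remark}
\newtheorem{Thm}{Theorem}

\def\R{{\mathbb R}}
\def\ep{\varepsilon}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cO{{\mathcal O}}

\begin{document}

\title{\bf Arrival times of bistable fronts behind a perforated wall}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the solution of a bistable equation $u_t=\Delta u+f(u)$ that starts as a planar front of speed $c$ and meets an obstacle $K$. When $K$ is a wall of finite thickness, Berestycki, Hamel and Matano proved that the final state tends either to $0$ or to $1$ far behind the wall.

We first show that this dichotomy holds at all times and for obstacles of any shape. Away from $K$, the solution is exponentially close to $0$ before an arrival time $T(x)\le+\infty$ and exponentially close to $1$ after it. Next, behind an arbitrary wall, we determine $T$ up to a bounded error: $e^{-c^2T/2}$ is comparable to the solution of the linear equation $\Delta w=c^2w/4$ that has the same values on a hyperplane near the wall. All constants are independent of the obstacle. It follows that a front that passes the wall recovers its planar profile along each normal line. Its lag behind the incoming front is at most $\frac{N-1}{c}\log x_1+O(1)$, and every coefficient between $0$ and $\frac{N-1}{c}$ is realized by some wall.
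\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

This paper deals with the problem
\begin{equation}\label{E}
\left\{
\begin{array}{ll}
u_t=\Delta u+f(u),\ \ & x\in\Omega:=\R^N\setminus K,\\[3pt]
\partial u/\partial\nu=0, & x\in\partial\Omega,
\end{array}\right.
\end{equation}
where $N\ge2$ and $x=(x_1,y)\in\R\times\R^{N-1}$. The function $f\in C^1([0,1])$ is bistable: for some $\alpha\in(0,1)$,
\begin{equation}\label{f}
\begin{gathered}
f(0)=f(\alpha)=f(1)=0,\qquad f<0\ \hbox{in }(0,\alpha),\qquad f>0\ \hbox{in }(\alpha,1),\\
f'(0)<0,\quad f'(\alpha)>0,\quad f'(1)<0,\quad \int_0^1f(s)\,ds>0.
\end{gathered}
\end{equation}
An {\it obstacle} is a nonempty closed set $K\subset\{x_1\ge0\}$ whose boundary is uniformly smooth in the sense of \cite{BHM2} and whose complement is connected. We call it a {\it wall} if
\begin{equation}\label{K}
K\subset\{0\le x_1\le M\}\quad\hbox{for some }M>0.
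\end{equation}
By \cite{FM}, there are a unique $c>0$ and a unique decreasing function $\phi$ with
\[
\phi''+c\phi'+f(\phi)=0,\qquad \phi(-\infty)=1,\quad\phi(0)=\alpha,\quad\phi(+\infty)=0 .
\]
For every obstacle, \eqref{E} has a unique entire solution $0<\bar u<1$ such that
\begin{equation}\label{past}
\sup_{x\in\Omega}|\bar u(t,x)-\phi(x_1-ct)|\to0\quad\hbox{as }t\to-\infty,
\end{equation}
and this solution satisfies $\bar u_t>0$ (\cite[Theorem 1]{BHM2}). Let $\bar v=\lim_{t\to+\infty}\bar u(t,\cdot)$. The dichotomy theorem of Berestycki, Hamel and Matano \cite[Theorem 2]{BHM2} states that, for a wall,
\begin{equation}\label{dich}
\lim_{x_1\to+\infty}\bar v(x_1,y)=1\ \ \hbox{(propagation)}\quad\hbox{or}\quad
\lim_{x_1\to+\infty}\bar v(x_1,y)=0\ \ \hbox{(blocking)},
\end{equation}
uniformly in $y$ and in $K$. Sheng \cite{Sh} has since shown that \eqref{dich} can fail for ignition nonlinearities.

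Statement \eqref{dich} concerns $t=+\infty$ only. It does not exclude that $\bar u$ stays near intermediate values for an arbitrarily long time, and it does not say where the transmitted front is. Our aim is to settle both points. The central object is the {\it arrival time}
\begin{equation}\label{T}
T(x):=\sup\{t\in\R\mid \bar u(t,x)<\alpha\}\in(-\infty,+\infty].
\end{equation}
We prove that, away from any obstacle, $\bar u(\cdot,x)$ makes a single transition at time $T(x)$, of uniformly bounded duration (Theorem~\ref{th:dich}). Behind a wall, we then give a formula for $T$ whose error is bounded uniformly in $x$ and $K$ (Theorem~\ref{th:formula}). No periodicity or localization of the holes is assumed.

The position of a bistable front is known to this precision in several special situations. Compactly supported data lead to the radius $ct-\frac{N-1}{c}\log t+O(1)$ (Uchiyama \cite{U}), and Hamel and Zhang \cite{HZ} treat funnel-shaped domains. A planar front recovers its shape after a compact obstacle \cite{BHM1}. Almost planar fronts are described by Roquejoffre and Roussier-Michon \cite{RR} and by Matano and Nara \cite{MN}; see de Rijk and van Winden \cite{dRvW} for systems. In these cases the front stays close to one reference shape. Behind a general wall there is no such shape, since infinitely many holes may emit waves with unrelated delays, and these waves may meet at any angle. For fronts of general shape, the results we know give the leading order of the motion: see Guo, Hamel and Sheng \cite{GHS} for the mean speed, and Wang \cite{W} for Lipschitz estimates and the large-scale motion law in $\R^N$. Wang also asks about the curvature correction to that law. The survey \cite{HR} discusses logarithmic lags, and \cite{Z} studies bounded width of fronts in inhomogeneous media.

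Sections~\ref{s:main1} and \ref{s:main2} contain the main results. In Section~\ref{s:dich} we prove Theorem~\ref{th:dich}. As in \cite{BHM2}, we use a Liouville theorem of Liu, Wang, Wei and Wu \cite{LWWW}. The new point is that $\bar u$ cannot slow down near an unstable steady state.

In Section~\ref{s:barriers} we give a criterion for sub- and supersolutions and deduce a Huygens inequality with a logarithmic error. In Section~\ref{s:kernel} we construct the kernel that removes this logarithm. Theorem~\ref{th:formula} is proved in Section~\ref{s:formula}, and Theorem~\ref{th:lag}, on the lag, in Section~\ref{s:lag}.

\section{Main results 1: dichotomy at all times}\label{s:main1}

Here $K$ is any obstacle, and $d(x):={\rm dist}(x,K)$.

\begin{Thm}[Dichotomy at all times]\label{th:dich}
There are positive constants $L_0,C_0,\kappa$, depending only on $f$ and $N$, such that the following holds for every obstacle.
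\begin{itemize}
\item[{\rm(i)}] For each $\ep\in(0,\frac12)$ there are $L_\ep,\eta_\ep>0$, depending only on $\ep,f,N$, such that
\[
\bar u_t(t,x)\ge\eta_\ep\quad\hbox{whenever}\quad d(x)\ge L_\ep\ \hbox{ and }\ \ep\le\bar u(t,x)\le1-\ep .
\]
\item[{\rm(ii)}] On each connected component of $\{d>L_0\}$, either $T\equiv+\infty$, or $T$ is finite and of class $C^1$ with $|\nabla T|\le C_0$.
\item[{\rm(iii)}] For all $t\in\R$ and all $x$ with $d(x)>L_0$,
\begin{equation}\label{tails}
\big|\bar u(t,x)-{\bf 1}_{\{t>T(x)\}}\big|\le C_0\,e^{-\kappa\min\{d(x),\,|t-T(x)|\}} .
\end{equation}
\end{itemize}
\end{Thm}

For a wall, the half-space $\{x_1>M+L_0\}$ lies in a single component of $\{d>L_0\}$. Letting $t\to+\infty$ in \eqref{tails} therefore gives \eqref{dich}, with the rate $C_0e^{-\kappa(x_1-M)}$. Blocking means that $T\equiv+\infty$ in this half-space, and propagation means that $T$ is finite there. The stationary consequences of Theorem~\ref{th:dich} could also be extracted from the argument in \cite{BHM2}. The finite-time statements are what we need for Theorem~\ref{th:formula}.

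\section{Main results 2: position of the front behind a wall}\label{s:main2}

\subsection{The arrival time formula}

\begin{Thm}[Arrival time formula]\label{th:formula}
There are constants $L_1,C>0$, depending only on $f$ and $N$, with the following property. Let $K$ be a wall for which propagation occurs, let $b\ge M+L_1$, and let $\Pi=\{x_1=b\}$. Then, for every $x$ with $x_1\ge b+1$,
\begin{equation}\label{formula}
\left|\,T(x)+\frac{2}{c^2}\log\int_\Pi\frac{x_1-b}{|x-z|^{(N+1)/2}}\;
e^{-\frac c2\left(|x-z|+cT(z)\right)}\,dz\,\right|\le C .
\end{equation}
\end{Thm}

From now on we write
\[
k:=c/2,\qquad W:=e^{-kcT}=e^{-c^2T/2}.
\]
For $x_1\ge b+1$, the kernel in \eqref{formula} is comparable to the Poisson kernel of $\Delta-k^2$ in $\{x_1>b\}$. So the theorem says that $W$ is comparable there to the bounded solution of
\[
\Delta w=k^2w\ \ \hbox{in }\{x_1>b\},\qquad w=W\ \ \hbox{on }\Pi .
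\]
In other words, the waves emitted by the holes add up linearly in the variable $W$. Together with \eqref{tails}, this locates every level set of $\bar u$, away from the wall, up to a bounded time shift.

\begin{Rk}\label{rk:HC}
{\rm Formally, the level sets of $T$ move with normal velocity $c$ minus the mean curvature. Where they are flat, this law is close to $\Delta\Theta=k(|\nabla\Theta|^2-1)$ for $\Theta=cT$, and the Hopf--Cole substitution $w=e^{-k\Theta}$ turns this equation into $\Delta w=k^2w$. The substitution is used for almost planar fronts in \cite{RR,dRvW}, and for travelling graphs of the forced mean curvature flow by Monneau, Roquejoffre and Roussier-Michon \cite{MRR}. The approximation is wrong by an amount of order one where two waves meet at a large angle. What has to be proved is that such errors do not accumulate.}
\end{Rk}

\begin{Rk}
{\rm Theorem~\ref{th:dich} covers all obstacles, while Theorem~\ref{th:formula} uses the half-space behind a wall. We do not know whether, for an arbitrary obstacle, $W$ is comparable on all of $\{d>L_0\}$ to a solution of $\Delta w=k^2w$.}
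\end{Rk}

\subsection{Recovery of the profile and logarithmic lag}

Fix $y_0\in\R^{N-1}$ and $b=M+L_1$, and set
\[
{\rm lag}(x_1):=cT(x_1,y_0)-x_1,\qquad n(R):=\int_{|y-y_0|\le R}W(b,y)\,dy .
\]
In the next theorem $x_1\to+\infty$, and the terms $O(1)$ may depend on $K$ and $y_0$.

\begin{Thm}[Profile and lag]\label{th:lag}
Let $K$ be a wall for which propagation occurs.
\begin{itemize}
\item[{\rm(i)}] With $x=(x_1,y_0)$, we have $\bar u(T(x)+t,x+x')\to\phi(x_1'-ct)$ locally uniformly in $(t,x')$. Moreover,
\[
O(1)\le{\rm lag}(x_1)\le\frac{N-1}{c}\log x_1+O(1).
\]
\item[{\rm(ii)}] If $n(2R)/n(R)$ is bounded for $R\ge1$, then
\[
{\rm lag}(x_1)=\frac{N-1}{c}\log x_1-\frac2c\log n(\sqrt{x_1})+O(1).
\]
\item[{\rm(iii)}] For every real $\sigma\in[0,N-1]$ there is such a wall with
\[
{\rm lag}(x_1)=\frac{N-1-\sigma}{c}\log x_1+O(1).
\]
\end{itemize}
\end{Thm}

The wall in (iii) is a slab with identical wide tunnels, about $R^\sigma$ of them within distance $R$ of the origin. Thus both bounds in (i) are sharp.

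\section{Proof of the dichotomy theorem}\label{s:dich}

Unless stated otherwise, $C$ denotes positive constants that depend only on $f$ and $N$, and $A\asymp B$ means $C^{-1}B\le A\le CB$. We extend $f$ linearly outside $[0,1]$. We fix $\kappa_0>0$ and $\delta_0>0$ such that $2\delta_0<\min(\alpha,1-\alpha)$ and
\begin{equation}\label{delta0}
f'\le-\kappa_0\quad\hbox{on }(-\infty,2\delta_0]\cup[1-2\delta_0,+\infty).
\end{equation}

\subsection{Two auxiliary results}

The first is \cite[Theorem 1.4]{LWWW}, in the form given in \cite[Corollary 6.3]{BHM2}.

\begin{Th}\label{th:Liouville}
Let $0\le v\le1$ solve $\Delta v+f(v)=0$ in $\R^N$. If the principal Dirichlet eigenvalue of $-\Delta-f'(v)$ is nonnegative in every ball, then $v\equiv0$ or $v\equiv1$.
\end{Th}

\begin{Lemma}\label{lem:cyl}
Let $u$ solve $u_t=\Delta u+f(u)$ in $[t-R,t]\times B_R(x)$. If $0\le u\le\delta_0$ there, then $u(t,x)\le Ce^{-R/C}$. The same statement holds for $1-u$ in place of $u$.
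\end{Lemma}

\begin{proof}
By \eqref{delta0}, $u$ (or $1-u$) is a subsolution of $\partial_t-\Delta+\kappa_0$. Compare it with the solution
\[
(t',x')\mapsto e^{-\kappa_0(t'-t+R)}+2e^{-R\sqrt{\kappa_0/N}}\sum_{i=1}^N\cosh\big(\sqrt{\kappa_0}\,(x_i'-x_i)\big),
\]
which is at least $1$ on the parabolic boundary.
\end{proof}

\subsection{Proof of Theorem \ref{th:dich}}

\begin{proof}[Proof of {\rm(i)}]
Suppose that (i) fails for some $\ep$. After translations, we obtain solutions $0<u_n<1$ in $\R\times B_n(0)$ such that $p_n:=\partial_tu_n>0$, $u_n(t,0)\to0$ as $t\to-\infty$, and
\[
\ep\le u_n(0,0)\le1-\ep,\qquad p_n(0,0)\to0 .
\]
Along a subsequence, $u_n$ converges in $C^{1,2}_{loc}$ to an entire solution $u$. The function $u_t\ge0$ solves the linearized equation and vanishes at $(0,0)$. By the strong maximum principle, $u(t,x)=v(x)$ for $t\le0$, where $v$ is a steady state with $\ep\le v(0)\le1-\ep$. By Theorem~\ref{th:Liouville}, there are a ball $B$ centered at $0$, a number $\omega>0$ and a function $\varphi>0$ in $B$ with
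\[
\Delta\varphi+f'(v)\varphi=2\omega\varphi\ \ \hbox{in }B,\qquad\varphi=0\ \ \hbox{on }\partial B .
\]

Choose $\ep'\in(0,\ep)$ such that $|f'(s)-f'(s')|\le\omega$ when $|s-s'|\le\ep'$. Since $u_n(0,\cdot)\to v$ and $u_n(-\infty,0)=0$, for large $n$ there is a largest time $t_n<0$ with
\begin{equation}\label{tn}
\max_{\overline B}|u_n(t_n,\cdot)-v|=\ep'.
\end{equation}
On $[t_n,0]$, Green's formula and the inequality $\partial_\nu\varphi\le0$ give
\[
\frac{d}{dt}\int_Bp_n\varphi\ \ge\int_Bp_n\big(\Delta\varphi+f'(u_n)\varphi\big)\ \ge\ \omega\int_Bp_n\varphi .
\]
Hence $\int_Bp_n(t,\cdot)\varphi\le e^{\omega t}\int_Bp_n(0,\cdot)\varphi$ on $[t_n,0]$. Integrating in time,
\[
\int_B\big(u_n(0,\cdot)-u_n(t_n,\cdot)\big)\varphi\le\frac1\omega\int_Bp_n(0,\cdot)\varphi\to0 .
\]
The functions $u_n(0,\cdot)-u_n(t_n,\cdot)$ are nonnegative and uniformly Lipschitz, so they tend to $0$ uniformly in $\overline B$. This contradicts \eqref{tn}.
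\end{proof}

\begin{proof}[Proof of {\rm(ii)} and {\rm(iii)}]
Take $L_0=\max(1,L_{\delta_0})$ and $\eta=\eta_{\delta_0}$, and let $d(x)>L_0$. If $T(x)=+\infty$, then (i) forces $\bar u(\cdot,x)\le\delta_0$. If $T(x)$ is finite, (i) gives
\[
\bar u(t,x)\le\delta_0\ \hbox{ for }t\le T(x)-1/\eta,\qquad
\bar u(t,x)\ge1-\delta_0\ \hbox{ for }t\ge T(x)+1/\eta .
\]
As $\bar v$ is continuous, the same alternative holds throughout a component of $\{d>L_0\}$. Interior estimates give $|\nabla\bar u|\le C$ there, and (ii) follows from the implicit function theorem.

For (iii), let $C'$ be the bound just found for $|\nabla T|$, and set
\[
R=\min\Big\{d(x)-L_0,\ \frac{|t-T(x)|-1/\eta}{C'+1}\Big\}.
\]
If $R\le0$, then \eqref{tails} holds once $C_0$ is large. If $R>0$, then throughout $[t-R,t]\times B_R(x)$ we have $\bar u\le\delta_0$ (when $t<T(x)$) or $\bar u\ge1-\delta_0$ (when $t>T(x)$). Lemma~\ref{lem:cyl} concludes the proof.
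\end{proof}

\section{Barriers and a Huygens inequality}\label{s:barriers}

From now on, $K$ is a wall for which propagation occurs. In particular, $T$ is $C_0$-Lipschitz in $\{x_1>M+L_0\}$. We use the comparison principle in its standard form for bounded functions on an arbitrary open set, with inequalities on the parabolic boundary.

\subsection{A criterion for sub- and supersolutions}

Given smooth functions $\Theta(x)$ and $q(x)>0$, we set
\[
\delta=|\nabla\Theta|^2-1,\qquad\cG=\Delta\Theta-k\delta,\qquad\cE=\delta^2+|\nabla\delta|+|\Delta\delta|,
\]
\[
Z=\frac{\Theta-ct}{|\nabla\Theta|},\qquad U^\pm=\phi(Z)\pm q .
\]
The term $\pm q$ goes back to \cite{FM}, and the normalization by $|\nabla\Theta|$ is familiar from the theory of curved fronts \cite{NT}.

\begin{Lemma}\label{lem:barrier}
There is a constant $\Lambda\ge1/\delta_0$ such that $U^+$ is a supersolution (resp.\ $U^-$ is a subsolution) of $u_t=\Delta u+f(u)$, for all $t$, at every point where
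\begin{equation}\label{crit}
\Lambda q\le1,\qquad\Lambda(\cE+|\Delta q|)\le q,\qquad\pm\,\cG\ge\Lambda q .
\end{equation}
\end{Lemma}

\begin{proof}
Let $a=(1+\delta)^{-1/2}$. By \eqref{crit}, $\frac12\le a\le2$ and $|\nabla a|+|\Delta a|\le C\cE$. We have $Z_t=-ca$ and
\[
\nabla Z=a\nabla\Theta+Z\,\frac{\nabla a}{a},\qquad
\Delta Z=a\Delta\Theta+2\nabla a\cdot\nabla\Theta+Z\,\frac{\Delta a}{a}.
\]
Since $|a\nabla\Theta|=1$ and $(1+Z^2)(|\phi'(Z)|+|\phi''(Z)|)$ is bounded, the equation for $\phi$ yields
\[
(\partial_t-\Delta)\phi(Z)-f(\phi(Z))=\phi'(Z)\,(c-ca-a\Delta\Theta)+O(\cE).
\]
Now $c-ca-ak\delta=O(\delta^2)$, because $c=2k$. Therefore
\[
\pm\big(U^\pm_t-\Delta U^\pm-f(U^\pm)\big)\ge a|\phi'|\Lambda q-\frac{Cq}{\Lambda}\pm\big(f(\phi)-f(\phi\pm q)\big),
\]
where $\phi=\phi(Z)$. If $\phi\notin[\delta_0,1-\delta_0]$, the last term is at least $\kappa_0q$. Otherwise $|\phi'|\ge C^{-1}$ and the last term is at least $-Cq$. In both cases the right-hand side is positive for large $\Lambda$.
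\end{proof}

\begin{Lemma}\label{lem:point}
There is a constant $C_1$ such that the following holds at every point $x$ where $d>L_0$, $\frac12\le|\nabla\Theta|\le2$ and $C_0e^{-\kappa d}\le q\le\delta_0$.
\begin{itemize}
\item[{\rm(a)}] If $\Theta-ct\ge C_1\log\frac1q$, then $U^-\le0$ and $U^+\le2q$. If $ct-\Theta\ge C_1$, then $U^-\ge\alpha$.
\item[{\rm(b)}] If $\Theta\ge cT+2C_1\log\frac1q$, then $U^-\le\bar u$ for all $t$.
\item[{\rm(c)}] If $\Theta\le cT-2C_1\log\frac1q$, then $U^+\ge\bar u$ for all $t$.
\end{itemize}
\end{Lemma}

\begin{proof}
By \eqref{tails} and the exponential convergence of $\phi$ at $\pm\infty$, we can choose $C_1$ so that (a) holds and
\[
|\phi(Z)-{\bf 1}_{\{Z<0\}}|\le q\ \ \hbox{if }|\Theta-ct|\ge C_1\log\tfrac1q,\qquad
|\bar u-{\bf 1}_{\{t>T\}}|\le q\ \ \hbox{if }c|t-T|\ge C_1\log\tfrac1q .
\]
Under the assumption of (b), at each time either $U^-\le0$ or $\bar u\ge1-q\ge U^-$. Under that of (c), either $U^+\ge1$ or $\bar u\le q\le U^+$.
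\end{proof}

\subsection{The Huygens inequality}

\begin{Prop}\label{prop:huygens}
There are constants $L_1>L_0$ and $C$ such that, if $x_1,z_1\ge M+L_1$,
\begin{equation}\label{huygens}
cT(x)\le cT(z)+|x-z|+C\log(2+|x-z|).
\end{equation}
\end{Prop}

The segment $[z,x]$ may run close to the wall, so expanding balls do not suffice.

\begin{proof}
In this proof $h=x_1-M$, $h_z=z_1-M$ and $s=|x-z|$.

\medskip\noindent{\bf 1. A local estimate.} We claim that for each small $\theta>0$ there is $C_\theta$ such that
\begin{equation}\label{local}
cT(x)\le cT(z)+(1+\theta)s+C_\theta\quad\hbox{if }h_z\ge C_\theta\hbox{ and }s\le h_z/2 .
\end{equation}
Take $\Theta=cT(z)+(1+\theta)s+C'$ and $q=k\delta/(2\Lambda)$. Then $\delta$ and $q$ are constants, and \eqref{crit} holds with the minus sign for $s\ge R_\theta$, where $R_\theta$ is large. If $C'=C'(\theta)$ is large, the Lipschitz bound on $T$ and Lemma~\ref{lem:point}(b) give $U^-\le\bar u$ on $\{s=R_\theta\}$.

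Let $x$ satisfy $R_\theta\le|x-z|\le h_z/2$. Up to the time $(\Theta(x)+C_1)/c$, we have $U^-\le0$ on the sphere about $z$ of radius $|x-z|+R_\theta'$, for a suitable $R_\theta'$. For large $h_z$, the annulus between the two spheres lies in $\{h>L_0\}$. For very negative $t$ we have $U^-\le0$ in this annulus. By comparison and Lemma~\ref{lem:point}(a), $cT(x)\le\Theta(x)+C_1$. For $s\le R_\theta$, \eqref{local} follows from the Lipschitz bound.

\medskip\noindent{\bf 2. A subsolution in a half-space.} We fix $\theta$ small, then $L$ large, then $C'$ large. Put $A=\theta L$ and let $h_z\ge L$. In $D=\{h>L,\ s>L\}$, define
\[
\Theta=cT(z)+C'+s+A\log\frac{s^2h_z}{h},\qquad q=\frac{k\delta}{2\Lambda}.
\]
A direct computation gives
\[
\delta=\frac{2A}{s}+\frac{A^2}{h^2}+2A\Big(1+\frac{2A}{s}\Big)\frac{h_z}{sh},\qquad
\Delta\Theta=\frac{N-1}{s}+\frac{2A(N-2)}{s^2}+\frac{A}{h^2}.
\]
Since $h_z\le h+s$, we obtain $\delta\le C\theta$. Also $|\nabla\delta|+|\Delta\delta|\le C\delta/L$ and $\Delta\Theta\le C\delta/A$. Thus \eqref{crit} holds in $\overline D$ with the minus sign. Since $q\ge C^{-1}(s^{-1}+A^2h^{-2})$, Lemma~\ref{lem:point} applies in $\overline D$, and $U^-\le0$ in $\overline D$ for very negative $t$. On $\partial D\cap\{s\le2L\}$ we have $U^-\le\bar u$ for all $t$, by Lemma~\ref{lem:point}(b) and the choice of $C'$.

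\medskip\noindent{\bf 3. The rest of the boundary.} Suppose that $U^-\le\bar u$ in $\overline D$ for $t\le t_*$. Let $x$ satisfy $h=L$ and $s>2L$. At this point $|\nabla\Theta|\ge1+\theta^2/3$, $\partial_1\Theta<0$ and $q\ge\theta^2/C$. Put $R=\theta^3L$ and $x'=x-R\nabla\Theta(x)/|\nabla\Theta(x)|$. The segment $[x,x']$ lies in $\overline D$, where $|D^2\Theta|\le C/L$. Hence
\[
\Theta(x')\le\Theta(x)-(1+\theta^2/4)R .
\]
Define $t'$ by $ct'=\Theta(x')+C_1$.

If $t'\le t_*$, then $T(x')\le t'$. Estimate \eqref{local}, with $\theta^2/8$ in place of $\theta$, gives $cT(x)\le\Theta(x)-\theta^2R/8+C_\theta$. For large $L$, Lemma~\ref{lem:point}(b) yields $U^-\le\bar u$ at $x$ for all $t$.

If $t'>t_*$, then $\Theta(x)-ct\ge R-C_1-c$ for $t\le t_*+1$. For large $L$, this gives $U^-(t,x)\le0$ for these $t$.

In either case the boundary inequality holds up to $t_*+1$, and by comparison so does $U^-\le\bar u$ in $\overline D$. By induction, it holds for all $t$. Hence $cT\le\Theta+C_1$ in $\overline D$. As $h_z/h\le1+s$, this is \eqref{huygens} for $s\ge L$, with $L_1=L+1$. For $s\le L$ we use the Lipschitz bound.
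\end{proof}

\section{A kernel adapted to the observation point}\label{s:kernel}

Fix $b\ge M+L_1$. From now on $h=x_1-b$ and, for $z\in\Pi$,
\[
s=|x-z|,\qquad P(x,z)=h\,s^{-(N+1)/2}e^{-ks}.
\]
One checks that
\begin{equation}\label{Peq}
(\Delta-k^2)P=-\frac{N^2-1}{4s^2}\,P .
\end{equation}
The logarithm of a superposition of the functions $P(\cdot,z)$ has ridges, where \eqref{crit} fails. We therefore fix the point $x_0$ at which $T$ is to be estimated, and add to $P$ a tail that decays only polynomially away from the segment $[z,x_0]$. The tail fills in the ridges, and it changes the value near $x_0$ only by a bounded factor.

\subsection{Construction of the kernel}

Let $h_0=h(x_0)>0$ and $\gamma=1/100$. We set
\[
r=|x-x_0|,\qquad D=|z-x_0|,\qquad\xi=r+s-D\ge0,\qquad\lambda=\min(r,h),
\]
\[
\frac1\ell=\frac1r+\frac1s,\qquad\ep^2=\frac1\ell+\frac1{h^2}+\frac{h_0}{rh},\qquad\partial_r=\nabla r\cdot\nabla .
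\]
We work where $\lambda\ge1$. Since $s\ge h$ and $h_0\le r+h$,
\begin{equation}\label{eps}
\ell\ge\lambda/2,\qquad\max(r^{-1},h^{-2})\le\ep^2\le C/\lambda .
\end{equation}
The law of cosines gives $|\nabla\xi|^2=\xi(r+s+D)/(rs)$. Therefore
\begin{equation}\label{xi}
\frac\xi\ell\le|\nabla\xi|^2\le\frac{2\xi}\ell,\qquad
\partial_r\xi=1+\nabla r\cdot\nabla s=\tfrac12|\nabla\xi|^2,\qquad
\frac{\partial_1\xi}{h}=\frac1\ell-\frac{h_0}{rh}.
\end{equation}
For constants $p\ge N$ and $\Lambda_0\ge1$ to be chosen, let $\xi_0=4(p+1)/k$ and define
\[
\chi=(\xi_0+\xi)^{-p},\qquad m=\ell^{-\gamma}+\ell^{\frac14-\gamma}h^{-\frac12},\qquad\beta=2+r^{-\gamma}-s^{-\gamma}\in[1,3],
\]
\[
E=m\,P\,e^{k\xi}\chi,\qquad V=E+\Lambda_0\beta P .
\]
We write $\widehat F=e^{-kr}F$. The symbol $\cD_1$ stands for any $\partial_i$, the symbol $\cD_2$ for any $\partial_i\partial_j$ or $\partial_r$, and $\cD_3$ for any $\partial_i\partial_j\partial_l$ or $\partial_i\partial_r$. Thus $\partial_r$ counts as two derivatives.

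\begin{Lemma}\label{lem:kernel}
There are constants $p,\Lambda_0,\lambda_0$, depending only on $f$ and $N$, such that for $\lambda\ge\lambda_0$ and $j=1,2,3$,
\begin{gather}
P+E\le V\le C\lambda^{2\gamma}E,\qquad\ell^{\frac14-\gamma}h^{-\frac12}P\le CE,\label{k1}\\
(\Delta-k^2)V\le-C^{-1}\ep^2E,\label{k2}\\
|\cD_j\widehat P|+|\cD_j\widehat V|\le C\lambda^{2\gamma}\ep^j\widehat E,\qquad
|\cD_j(\ep^2\widehat E)|\le C\ep^{j+2}\widehat E .\label{k3}
\end{gather}
\end{Lemma}

\begin{proof}
{\bf 1. The differential inequality for $E$.} Write $E=E_1+E_2$, according to the two terms of $m$. Each $E_i$ has the form $e^{k(r-D)}h^\eta X\chi$, where
\[
(\eta,X)=\big(1,\ s^{-(N+1)/2}\ell^{-\gamma}\big)\quad\hbox{or}\quad\big(\tfrac12,\ s^{-(N+1)/2}\ell^{\frac14-\gamma}\big).
\]
We use the identity
\[
(\Delta-k^2)(e^{kr}F)=e^{kr}\Big(\Delta F+2k\partial_rF+\frac{k(N-1)}{r}F\Big)
\]
and list the contributions to $(\Delta-k^2)E_i/E_i$. Note that $-k/4\le\chi'/\chi\le0$ and $\chi''\le-\frac k4\chi'$, where primes denote derivatives in $\xi$.
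\begin{itemize}
\item The factor $h^\eta$ contributes $\eta(\eta-1)h^{-2}+2k\eta\big(\frac1r-\frac{h_0}{rh}\big)$.
\item By \eqref{xi} and $\Delta\xi\ge0$, the factor $\chi$ contributes
\[
\frac{\chi''+k\chi'}{\chi}|\nabla\xi|^2+\frac{\chi'}{\chi}\Delta\xi\le-\frac{3kp}{4}\,\frac{\xi}{(\xi_0+\xi)\,\ell}.
\]
\item The cross term of $h^\eta$ and $\chi$ is $2\eta\frac{\chi'}{\chi}\big(\frac1\ell-\frac{h_0}{rh}\big)\le\frac{k\eta}{2}\frac{h_0}{rh}$.
\item Since $|\nabla X|\le CX/\ell$ and $|\Delta X|\le CX/\ell^2$, all the other terms are at most $C/\ell$, with $C$ independent of $p$.
\end{itemize}
Hence, with $C_*$ independent of $p$,
\[
\frac{(\Delta-k^2)E_i}{E_i}\le-\frac{\eta(1-\eta)}{h^2}-\frac k2\,\frac{h_0}{rh}+\frac1\ell\Big(C_*-\frac{3kp}{4}\,\frac{\xi}{\xi_0+\xi}\Big).
\]
We fix $p\ge N$ with $3kp/8\ge C_*+1$. The last bracket is then at most $-1+(C_*+1){\bf 1}_{\{\xi\le\xi_0\}}$.

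Observe that $E_2/E_1=(\ell/h^2)^{1/4}$. If $\ell\ge8(C_*+1)h^2$, the positive term for $E_2$ is absorbed by half of the term $-E_2/(4h^2)$. Otherwise $E_2\le CE_1$. Moreover $h^{-2}E_1\le h^{-2}E_2+\ell^{-1}E_1$, and $E_1\le C\ell^{-\gamma}P$ when $\xi\le\xi_0$. We conclude that
\begin{equation}\label{Eineq}
(\Delta-k^2)E\le-C^{-1}\ep^2E+C\ell^{-1-\gamma}P .
\end{equation}

\medskip\noindent{\bf 2. The differential inequality for $V$.} We have $\nabla\log P=-k\nabla s+O(1/h)$ and, by \eqref{xi},
\[
-2k\nabla s\cdot\nabla\beta=-2k\gamma\big(r^{-1-\gamma}+s^{-1-\gamma}\big)+k\gamma\,r^{-1-\gamma}|\nabla\xi|^2 .
\]
Also $|\nabla\beta|\le C\ell^{-1-\gamma}$ and $|\Delta\beta|\le C\ell^{-2-\gamma}$. With \eqref{Peq} and \eqref{eps}, this gives
\[
(\Delta-k^2)(\beta P)\le\ell^{-1-\gamma}P\Big(-\frac{k\gamma}{2}+\frac{C(1+\xi)}{\lambda}\Big).
\]
We choose $\Lambda_0$ so that the negative term cancels the last term of \eqref{Eineq}. Since $\ell^{-1-\gamma}(1+\xi)P\le C\ep^2E$, inequality \eqref{k2} follows for large $\lambda_0$.

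\medskip\noindent{\bf 3. Size and derivatives.} We have $1+t^{1/4}\ge t^\gamma$ for all $t>0$. Thus $m\ge\max(\ell^{-\gamma},h^{-2\gamma})\ge\lambda^{-2\gamma}$, and
\begin{equation}\label{PE}
(1+\xi)^3P\le CE/m\le C\lambda^{2\gamma}E .
\end{equation}
This proves \eqref{k1}.

Call a positive function $F$ {\it tame} if $|\cD_jF|\le C\ep^jF$ for $j=1,2,3$. Sums, products and fixed real powers of tame functions are tame. The functions $r$ and $s$ are tame, and so is $h$, because $\partial_rh/h=\frac1r-\frac{h_0}{rh}$ and $|\nabla\partial_rh|\le C/r$. From \eqref{xi}, the bounds $|D^2\xi|\le C/\ell$ and $|D^3\xi|\le C/\ell^2$, and the identity $\nabla\partial_r\xi=D^2\xi\,\nabla\xi$, we get $|\cD_j\xi|\le C\ep^j(1+\xi)$.

Consequently $\chi$, $\ell$, $m$, $\ep^2$, $\beta$ and $\widehat E=e^{-kD}mhs^{-(N+1)/2}\chi$ are tame. For $\widehat P=e^{-kD}hs^{-(N+1)/2}e^{-k\xi}$ we obtain $|\cD_j\widehat P|\le C\ep^j(1+\xi)^3\widehat P$. With \eqref{PE}, this proves \eqref{k3}.
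\end{proof}

\subsection{Superposition}

Let $\mu\ne0$ be a nonnegative measure on $\Pi$ with bounded density. We set
\[
w=\int P\,d\mu,\qquad v=\int V\,d\mu,\qquad g=\frac1v\int\ep^2E\,d\mu,\qquad
\psi=-\frac1k\log w,\qquad\tau=\frac vw\ge1 .
\]
The integrands and their derivatives decay exponentially in $z$, so we may differentiate under the integral sign.

\begin{Lemma}\label{lem:super}
There are constants $\lambda_1,c_1>0$, independent of $\mu$ and $x_0$, such that the following holds with $q=c_1g$ wherever $\lambda\ge\lambda_1$.
\begin{itemize}
\item[{\rm(i)}] $\lambda^{-3}\le q\le C/\lambda$.
\item[{\rm(ii)}] $\Theta=-k^{-1}\log v+{\rm const}$ satisfies \eqref{crit} with the plus sign.
\item[{\rm(iii)}] $\Theta=\psi+\tau+{\rm const}$ satisfies \eqref{crit} with the minus sign, provided that $\tau\le\lambda^\gamma$.
\end{itemize}
\end{Lemma}

\begin{proof}
By \eqref{eps} and \eqref{k1},
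\begin{equation}\label{gsize}
C^{-1}\lambda^{-2\gamma}\max(r^{-1},h^{-2})\le g\le C/\lambda .
\end{equation}
This gives (i) once $c_1$ is fixed and $\lambda_1$ is large.

Put $g_1=g^{1/2}$, $g_2=g$ and $g_3=\lambda^{-1/2}g$. Then $g_ig_j\le Cg_{i+j}$ for $i+j\le3$. We integrate \eqref{k3}, using the Cauchy--Schwarz inequality for $j=1$ and \eqref{eps} for $j=3$, and find
\[
|\cD_j\widehat w|+|\cD_j\widehat v|\le C\lambda^{2\gamma}g_j\,\widehat v .
\]
In case (iii), the right-hand side is at most $C\lambda^{3\gamma}g_j\widehat w$. In both cases $\Theta=-r+H+{\rm const}$, where $H=-k^{-1}\log\widehat v$ or $H=-k^{-1}\log\widehat w+\widehat v/\widehat w$. The chain rule gives $|\cD_jH|\le C\lambda^{10\gamma}g_j$. Now
\[
\delta=-2\partial_rH+|\nabla H|^2,\qquad
\Delta\delta=2|D^2\Theta|^2+2\nabla\Theta\cdot\nabla\Delta\Theta .
\]
Also $|D^2r|^2+|D^3r|\le Cr^{-2}\le C\lambda^{2\gamma-1}g$, by \eqref{gsize}. It follows that $\cE\le C\lambda^{20\gamma-1/2}g$.

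Next, $g$ is the quotient of $\int\ep^2\widehat E\,d\mu$ by $\widehat v$. By \eqref{k3} and \eqref{eps}, derivatives of order $j\le2$ of either function are bounded by $C\lambda^{2\gamma-j/2}$ times that function. Hence $|\Delta g|\le C\lambda^{4\gamma-1}g$, and altogether
\begin{equation}\label{small}
\cE+|\Delta g|\le C\lambda^{-1/4}g .
\end{equation}

It remains to estimate $\cG$. In case (ii), \eqref{k2} gives
\[
\cG=-\frac{(\Delta-k^2)v}{kv}\ge C^{-1}g .
\]
In case (iii), \eqref{Peq} and \eqref{k1} give $|(\Delta-k^2)w|\le C\lambda^{2\gamma-1}gv$. Therefore
\[
\cG=\frac{(\Delta-k^2)v-(\tau+k^{-1})(\Delta-k^2)w}{w}-k|\nabla\tau|^2
\le\tau g\big(-C^{-1}+C\lambda^{3\gamma-1}\big).
\]
So $\pm\cG\ge C^{-1}g$ for large $\lambda$. We choose $c_1$ so small that $\pm\cG\ge\Lambda q$. By \eqref{gsize} and \eqref{small}, the other conditions in \eqref{crit} hold for large $\lambda_1$.
\end{proof}

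\section{Proof of the arrival time formula}\label{s:formula}

By \eqref{past}, there is a time $t_0$ such that
\begin{equation}\label{t0}
\bar u\le\delta_0\quad\hbox{in }(-\infty,t_0]\times(\Omega\cap\{x_1\ge0\}).
\end{equation}
Thus $W$ is bounded on $\Pi$. We have to prove that $W\asymp w$ in $\{h\ge1\}$ when $d\mu=W\,dz$.

Below, $L\ge\lambda_1$ is a large constant depending only on $f$ and $N$. Constants written $C_L$ may depend on it, while those written $C$ do not. Since $q\ge h^{-3}$ and $d\ge h$, Lemma~\ref{lem:point} applies to the barriers of Lemma~\ref{lem:super} where $\lambda\ge L$.

\subsection{The front does not arrive earlier}

\begin{proof}[Proof that $W\le Cw$]
Let $d\mu=W\,dz$. Integrating over a unit ball of $\Pi$ below $x$ and using the Lipschitz bound on $T$, we get
\begin{equation}\label{near}
W\le C_Lw\quad\hbox{for }1\le h\le4L .
\end{equation}
So we fix $x_0$ with $h_0\ge4L$. In $\cO=\{h>L,\ r>L\}$ we use the supersolution $U^+$ with $\Theta=-k^{-1}\log v-C'$. We choose $C'=C_L$ so large that $\bar u\le U^+$ on $\{h=L\}$ for all $t$. This is possible by \eqref{near}, the inequality $v\ge w$ and Lemma~\ref{lem:point}(c).

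In the shell $\{L\le r\le2L\}$ we have $h\asymp h_0$, $s\asymp D$ and $\ell\le2L$. Hence $V(x,z)\le C_LP(x_0,z)$, and $\Theta\ge\psi(x_0)-C_L$ there. By Lemma~\ref{lem:point}(a), there is a time $t_1$ with $ct_1=\psi(x_0)-C_L$ such that
\[
U^+\le2q\le\delta_0\quad\hbox{in the shell, for }t\le t_1 .
\]
It suffices to show that $T(x_0)\ge t_1$. By \eqref{t0}, we may assume that $t_1>t_0$.

By \eqref{t0} and Lemma~\ref{lem:cyl}, $\bar u\le Ce^{-h/C}<q$ in $\overline\cO$ for $t\le t_0$. Let $t_*$ be the largest time in $[t_0,t_1]$ up to which $\bar u\le q$ on $\{r=L\}$. For $t\le t_*$, comparison gives $\bar u\le U^+$ in $\cO$, so $\bar u\le\delta_0$ in the shell. Comparison with the constant $\delta_0$ gives $\bar u\le\delta_0$ in $\{r\le L\}$ as well. Lemma~\ref{lem:cyl} now yields
\[
\bar u\le Ce^{-L/C}<L^{-3}\le q\quad\hbox{on }\{r=L\},\ \hbox{ for }t\le t_* .
\]
Therefore $t_*=t_1$, and $\bar u(t_1,x_0)\le\delta_0<\alpha$.
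\end{proof}

\subsection{The front does not arrive later}

The subsolution of Lemma~\ref{lem:super} is available only where $\tau\le\lambda^\gamma$. To control the boundary of this set, we place $x_0$ near a maximum point of $cT-\psi$.

\begin{proof}[Proof that $w\le CW$]
For $1\le h\le L$ we have $P(x,z)\le C_LP(x+Le_1,z)$, and $T$ is Lipschitz. So it is enough to consider $h\ge L$. By monotone convergence, we may take for $\mu$ the restriction of $W\,dz$ to a compact set, provided that the final constant does not depend on this set. We must bound $Y:=cT-\psi$ from above in $\{h\ge L\}$.

\medskip\noindent{\bf 1. Choice of $x_0$.} Proposition~\ref{prop:huygens} gives $e^{-ks}W(z)\le(2+s)^CW(x)$. Hence there is a constant $C_2$ such that, for every measure $0\ne\mu\le W\,dz$ and every $R\ge2$,
\begin{equation}\label{half}
\int_{\{s\le R\}}P(x,z)\,d\mu(z)\ge\frac{w(x)}2\quad\Longrightarrow\quad Y(x)\le C_2\log R .
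\end{equation}
In particular $Y(x)\le C_2\log(|x|+C_\mu)$. Given $x_*$ in $\{h\ge L\}$, the function $Y(x)-2C_2\log(1+|x-x_*|)$ therefore attains its maximum over $\{h\ge L\}$ at some point $x_0$. Put $S=Y(x_0)$. Then $Y(x_*)\le S$, and
\begin{equation}\label{apriori}
cT\le\psi+S+2C_2\log(1+r)\quad\hbox{in }\{h\ge L\}.
\end{equation}
Let $\rho=8L^3$ and $B=B_0\log L$. We will fix $B_0$ large independently of $L$, and then $L$ large. We assume that $S\ge2B$ and derive a contradiction. This will complete the proof.

For large $B_0$, \eqref{half} shows that the points $z$ with $D\ge2\rho$ carry at least half of $w(x_0)$. We replace $\mu$ by its restriction to these points. This increases $\psi$, so \eqref{apriori} still holds, and now
\begin{equation}\label{atx0}
cT(x_0)\ge\psi(x_0)+S-k^{-1}\log2 .
\end{equation}
We use the subsolution $U^-$ with
\[
\Theta=\psi+\tau+S-B\quad\hbox{in}\quad\cO=\{h>L,\ r>\rho/2,\ \tau<\lambda^\gamma\}.
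\]
Since $\mu$ has compact support, $\psi$ grows linearly at infinity, while $\log\frac1q\le3\log\lambda$. Thus $U^-\le0$ in $\overline\cO$ for very negative $t$.

\medskip\noindent{\bf 2. The outer boundary.} Let $x\in\partial\cO$ with $r>\rho/2$. Then $\tau\le\lambda^\gamma$, and either $h=L$ or $\tau=\lambda^\gamma$. We claim that
\begin{equation}\label{margin}
\Theta(x)-cT(x)\ge6C_1\log\lambda .
\end{equation}
By Lemma~\ref{lem:point}(b), this gives $U^-\le\bar u$ at $x$ for all $t$.

Suppose first that $r\ge4h^3$, so that $\lambda=h$. By \eqref{k1},
\[
\int_{\{\ell>h^3\}}P\,d\mu\le Ch^{\frac12-3(\frac14-\gamma)}\,v\le Ch^{-\frac14+4\gamma}\,w\le\frac w2 .
\]
Since $r\ge4h^3$, the inequality $\ell\le h^3$ implies $s\le2h^3$. So \eqref{half} gives
\[
\Theta-cT\ge\tau+S-B-C\log h\ge\tau+B-C\log h .
\]
If $h=L$, then \eqref{margin} holds for large $B_0$. If $\tau=h^\gamma$, it holds for large $L$.

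Suppose now that $r<4h^3$. As $r>4L^3$, we have $h>L$, and hence $\tau=\lambda^\gamma$. Also $r\le4\lambda^3$ and $\lambda\ge L$. By \eqref{apriori},
\[
\Theta-cT\ge\lambda^\gamma-B-2C_2\log(1+r)\ge\lambda^\gamma-(B_0+C)\log\lambda ,
\]
and \eqref{margin} holds for large $L$.

\medskip\noindent{\bf 3. A good point near $x_0$.} We show that there is $x'\in\cO$ with
\begin{equation}\label{good}
|r(x')-\rho|\le\sqrt\rho,\qquad\tau(x')\le C,\qquad\psi(x')+r(x')\le\psi(x_0)+C\log\rho .
\end{equation}
Let $\pi$ be the image of the probability measure $P(x_0,z)\,d\mu(z)/w(x_0)$ under the map $z\mapsto\omega_z=(z-x_0)/D$. Let $\pi_*$ be the supremum of $\pi(B_{\rho^{-1/2}}(\omega))$ over $\omega\in{\rm supp}\,\pi$. Covering the unit sphere, we see that $\pi_*\ge C^{-1}\rho^{-(N-1)/2}$. Every ball of radius $\frac12\rho^{-1/2}$ has mass at most $\pi_*$. Choose $\omega_0\in{\rm supp}\,\pi$ with $\pi(B_{\rho^{-1/2}}(\omega_0))\ge\pi_*/2$, and put
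\[
x'=x_0+\rho\,\omega_0+\sqrt\rho\,e_1,\qquad\omega'=\frac{x'-x_0}{r(x')} .
\]
Since $D\ge2\rho$ on ${\rm supp}\,\mu$, we have $h(x')\ge h_0/2+\sqrt\rho$. Also $|\omega'-\omega_0|\le C\rho^{-1/2}$. At $x'$, for $z\in{\rm supp}\,\mu$, we have $s\asymp D$, $m\le C$ and
\[
\xi=\frac{rD\,|\omega'-\omega_z|^2}{s+D-r}\asymp\rho\,|\omega'-\omega_z|^2 .
\]
Put $J=e^{kr(x')}h(x')/h_0$. Then $P(x',z)\asymp Je^{-k\xi}P(x_0,z)$ and $V(x',z)\le CJ\chi P(x_0,z)$. As $p\ge N$, it follows that
\[
w(x')\ge C^{-1}Jw(x_0)\pi_*,\qquad
v(x')\le CJw(x_0)\int\frac{d\pi(\omega)}{(1+\rho|\omega-\omega_0|^2)^{p}}\le CJw(x_0)\pi_* .
\]
These two bounds give \eqref{good}, and $x'\in\cO$ for large $L$.

\medskip\noindent{\bf 4. Conclusion.} Define $t_1$ by $ct_1=\Theta(x')+C_1$. On $\{r=\rho/2,\ h\ge L\}$ we have $P(x,z)\le C\rho\,e^{k\rho/2}P(x_0,z)$. Hence $\psi\ge\psi(x_0)-\rho/2-C\log\rho$ there. By \eqref{good}, $\Theta-ct_1\ge\rho/4$ on this part of $\partial\cO$. Lemma~\ref{lem:point}(a) shows that $U^-\le0$ there for $t\le t_1$.

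With Step 2, the comparison principle gives $U^-\le\bar u$ in $\cO$ for $t\le t_1$. Thus $T(x')\le t_1$. Proposition~\ref{prop:huygens} and \eqref{good} now yield
\[
cT(x_0)\le\Theta(x')+C_1+r(x')+C\log\rho\le\psi(x_0)+S-B_0\log L+C\log L .
\]
The constant $C$ is independent of $B_0$ and $L$. For large $B_0$, this contradicts \eqref{atx0}. The proof of Theorem~\ref{th:formula} is complete.
\end{proof}

\section{Proof of Theorem \ref{th:lag}}\label{s:lag}

In this section, constants may depend on $K$ and $y_0$.

\begin{proof}[Proof of {\rm(i)} and {\rm(ii)}]
Let $x=(b+h,y_0)$ with $h\ge1$, and let $z=(b,y)$. Since $s-h=|y-y_0|^2/(s+h)$,
\begin{equation}\label{normal}
C^{-1}{\bf 1}_{\{|y-y_0|\le\sqrt h\}}\le h^{\frac{N-1}2}e^{kh}P(x,z)\le Ce^{-|y-y_0|/(C\sqrt h)} .
\end{equation}
As $W$ is bounded on $\Pi$, Theorem~\ref{th:formula} gives
\[
C^{-1}h^{-\frac{N-1}2}e^{-kh}\,n(\sqrt h)\le W(x)\le Ce^{-kh}.
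\]
This proves the bounds on the lag in (i). Under the assumption of (ii), we sum \eqref{normal} over dyadic annuli and find $W(x)\asymp h^{-(N-1)/2}e^{-kh}n(\sqrt h)$. This is (ii).

We turn to the profile. By \eqref{normal}, the points with $|y-y_0|\ge h^{3/4}$ contribute a vanishing fraction of $w(x)$ as $h\to+\infty$. Fix $x'$. The ratio $P(x+x',z)/P(x,z)$ is bounded for all $z$, and it tends to $e^{-kx_1'}$ uniformly on the remaining points. By Theorem~\ref{th:formula},
\[
\limsup_{h\to+\infty}|cT(x+x')-cT(x)-x_1'|\le C,
\]
with $C$ independent of $x'$. Let $u$ be any local uniform limit of $\bar u(T(x)+t,x+x')$ along a sequence $h\to+\infty$. It is an entire solution in $\R^N$ with $u(0,0)=\alpha$. By \eqref{tails}, $u\to1$ uniformly as $x_1'-ct\to-\infty$, and $u\to0$ uniformly as $x_1'-ct\to+\infty$. An entire solution $0\le u\le1$ with these two uniform limits is a translate of $\phi(x_1'-ct)$, by Berestycki and Hamel \cite[Theorem 3.1]{BH}. The normalization gives $u=\phi(x_1'-ct)$.
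\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
As in \cite[Section 4.1]{BHM2}, there are $R_0>0$ and a radial solution $0<\Psi<1$ of $\Delta\Psi+f(\Psi)=0$ in $B_{R_0}(0)$ with zero boundary values and $\alpha<\Psi(0)=\max\Psi<1$. Fix a smooth tunnel through the slab $\{0\le x_1\le1\}$ that contains the part $\{|y|\le R_0+1\}$ of the slab and is contained in $\{|y|<R_1\}$. Choose points $y_j$, at mutual distances at least $3R_1$, such that
\[
\#\{j\mid|y_j-y_0|\le R\}\asymp R^\sigma\quad\hbox{for }R\ge1 .
\]
Let $K$ be the slab with a copy of the tunnel removed at each $y_j$. Propagation occurs, since a ball of radius $R_0$ passes through the wall \cite[Theorem 6]{BHM2}. By (ii), it suffices to show that $n(R)\asymp R^\sigma$ for $R\ge1$.

\medskip\noindent{\bf 1. Lower bound.} We claim that $T(b,y_j)$ is bounded above. Suppose that it tends to $+\infty$ along a subsequence. Along a further subsequence, $\bar u(t,x_1,y+y_j)$ converges in the cylinder $\{|y|<R_0+1\}$ to a solution that is nondecreasing in $t$. Its limit as $t\to+\infty$ is a steady state $v_\infty$ in the cylinder with $v_\infty(b,0)\le\alpha$. By \eqref{past}, $v_\infty$ lies above a translate of $\Psi$ centered on the axis far to the left, and so $v_\infty>0$. Sliding this translate along the axis and using the strong maximum principle, as in \cite{BHM2}, we get $v_\infty(b,0)\ge\Psi(0)>\alpha$. This is a contradiction. Since $T$ is Lipschitz, $n(R)\ge C^{-1}R^\sigma$.

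\medskip\noindent{\bf 2. Upper bound.} Let $p_j=(1,y_j)$, and let $t_0$ be as in \eqref{t0}. For $C'=1+\|f'\|_\infty$, the function
\[
\delta_0+\sum_je^{C'(t-t_0)+R_1-|x-p_j|}
\]
is a supersolution for $t\ge t_0$ in $\{x_1>1\}\setminus\bigcup_j\overline{B_{R_1}(p_j)}$. It is at least $1$ on the half-spheres, and it satisfies the Neumann condition on the flat part of the boundary. Hence it lies above $\bar u$. This gives $T(z)\ge C^{-1}\min_j|z-p_j|-C$ on $\Pi$. Therefore $W(b,y)\le C\sum_je^{-|y-y_j|/C}$, and $n(R)\le CR^\sigma$.
\end{proof}

\end{document}
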